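\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZI}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Hb}{\bar H}
\newcommand{\Ib}{\bar I}
\newcommand{\Dv}{\mathsf{D}}
\newcommand{\rd}[1]{\lfloor #1\rceil}

\begin{document}

\title{On the Degrees of Freedom of Multi-Antenna Broadcast Channels with Delayed CSIT:\\ The Maddah-Ali--Tse Bound Is Tight Exactly When $K\le M+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user Gaussian multiple-input single-output (MISO) broadcast channel with $M\ge2$ antennas is studied under i.i.d.\ Rayleigh fading and delayed channel state information at the transmitter. Maddah-Ali and Tse bounded its sum degrees of freedom (DoF) by $K/\sum_{i=1}^K 1/\min(i,M)$, and attained this value for $K\le M$ and for $(M,K)=(2,3)$. We decide for every $(M,K)$ whether their bound is tight. For $K\ge M+2$ it is not, for any code, linear or otherwise. The converse couples three runs of one code over a common fading sequence. For $K=M+1$ it is tight, by a new explicit scheme. The same threshold is then shown to hold with confidential messages. In particular, the sum secrecy DoF for $K=M+1$ is $(M^2-1)/(M\sum_{i=1}^M 1/i)$.
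\end{abstract}

\section{Introduction}

Outdated channel state information at the transmitter (CSIT) says nothing about the present channel, but it reveals what each receiver has already heard. In \cite{mat}, this was shown to increase the degrees of freedom (DoF) of the MISO broadcast channel (BC). With $M$ antennas and $K$ users, the sum DoF was bounded there by
\begin{equation}\label{eq:mat}
d_\Sigma\le \frac KT,\qquad T\triangleq\sum_{i=1}^K\frac1{\min(i,M)} .
\end{equation}
Matching schemes were given for $K\le M$ and for the isolated case $(M,K)=(2,3)$. Whether \eqref{eq:mat} is the true DoF whenever users outnumber antennas was left open. To our knowledge, no further pair with $2\le M<K$ has been decided since. Multi-antenna receivers were treated in \cite{vv,agk}. For distributed transmitters, sharper bounds were obtained in \cite{las} under a restriction to linear codes.

Secrecy was brought into this model in \cite{ypks}, where the two-user MISO BC with confidential messages (BCC) was shown to have sum secrecy DoF (SDoF) equal to $1$. Later work covered multi-antenna receivers \cite{ykps}, an eavesdropper that provides no feedback \cite{la}, and $K$ users with enough transmit antennas \cite{yk}. The converse in \cite{ypks} rests on the inequality $h(Y^n,Z^n)\le 2h(Z^n)$ between statistically equivalent outputs. Its extension to several outputs also yields \eqref{eq:mat}. The underlying question, with or without secrecy, is thus whether one code can make all these inequalities tight at once.

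In this paper, we answer this question for every $M\ge2$ and every $K$.
\begin{itemize}
\item If $K\ge M+2$, then $d_\Sigma\le K/(T+\gamma_M)$ for a constant $\gamma_M>0$ that does not depend on $K$. No restriction is placed on the codes.
\item If $K=M+1$, then $d_\Sigma=K/T$.
\item With confidential messages and $M<K$, the sum SDoF is at most $K(M-1)/(MT-1)$, with equality if and only if $K=M+1$.
\end{itemize}
The converse borrows three tools: the rounding and alignment-probability arguments of Davoodi and Jafar \cite{dj}, the conditionally independent copies of Zhang and Yeung \cite{zy}, and Han's inequalities \cite{han}. Singling out the slots whose input a receiver already knows is an idea from \cite{las}. The new step is to couple three runs of the code so that they collide at two receivers. The coupling correlates the runs with the fading. For a code close to \eqref{eq:mat}, however, the collisions account for almost all of this correlation, so the channels of the other receivers remain unpredictable. The scheme generalizes the higher-order symbols of \cite{mat}, and its last stage consists of phases $2,\dots,K$ of that work.

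Section II describes the model. Section III contains the converse and the scheme for the BC, and Section IV treats the BCC. Section V concludes.

{\bf Notations:} $[m]=\{1,\dots,m\}$, $X^n=(X_1,\dots,X_n)$ and $W_S=(W_j)_{j\in S}$. Logarithms are binary and $|\cdot|$ is the Euclidean norm. $\rd{\cdot}$ rounds each entry to the nearest element of $\ZI$. To round $Y$ \emph{at level} $\mu$ is to form $\rd{2^{-\mu/2}Y}$. For a random array $g$, $\Dv(g|U)$ is the relative entropy of the conditional law of $g$ given $U$ with respect to the i.i.d.\ $\mathcal{CN}(0,1)$ law, averaged over $U$. It obeys the chain rule and does not decrease when $U$ is enlarged. ``Generic'' means outside the zero set of a nonzero polynomial.

\section{System Model}

Receiver $j\in[K]$ observes
\[
y_{j,t}=\hv_{j,t}^{\mathsf T}\xv_t+e_{j,t},\qquad t=1,\dots,n,
\]
where $\xv_t\in\CC^M$ and $\frac1n\sum_t\E|\xv_t|^2\le P$. The noises and the entries of the vectors $\hv_{j,t}$ are i.i.d.\ $\mathcal{CN}(0,1)$. We write $G_t$ for the matrix with rows $\hv_{j,t}^{\mathsf T}$, and $G_{S,t}$ for its rows in $S$. Throughout, $M\ge2$.

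\begin{definition}
A code with delayed CSIT has the following components.
\begin{itemize}
\item Independent uniform messages $W_1,\dots,W_K$ and private randomness $\Theta$. The tuple $\omega=(W_{[K]},\Theta)$ is independent of the fading and the noises.
\item Encoders $\xv_t=f_t(\omega,G^{t-1})$.
\item Decoders that estimate $W_j$ from $(y_j^n,G^n)$.
\end{itemize}
The sum DoF $d_\Sigma$ is the supremum of $\limsup_{P\to\infty}R_\Sigma(P)/\log P$ over the sum rates $R_\Sigma(P)$ that are attainable with vanishing error probability as $n\to\infty$. The sum SDoF $d^{\rm s}_\Sigma$ is defined in the same way under the added constraints
\begin{equation}\label{eq:sec}
\lim_{P\to\infty}\limsup_{n\to\infty}\frac{I(W_{[K]\setminus\{j\}};y_j^n\,|\,W_j,G^n)}{n\log P}=0,\qquad j\in[K].
\end{equation}
\end{definition}

\section{MISO Broadcast Channel with Delayed CSIT}

Together with the case $K\le M$ from \cite{mat}, the two theorems of this section show that \eqref{eq:mat} holds with equality if and only if $K\le M+1$.

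\subsection{Upper Bound on the DoF}

\begin{theorem}[upper bound]\label{thm:ub}
For every $M\ge2$ there is $\gamma_M>0$ such that, for all $K\ge M+2$,
\[
d_\Sigma\le \frac{K}{T+\gamma_M}.
\]
\end{theorem}

We first fix some conventions, which apply to any $K>M$. Take a large $P$ and a code whose error probability is at most $1/R_\Sigma$. Concatenate $K!$ independent uses of it, one for each relabeling of the users. In the resulting code, of length $n$, each message has entropy $\rho=nR_\Sigma/K$, and block entropies are invariant under relabeling. We write $\Hb$ and $\Ib$ for entropy and mutual information conditioned on $G^n$. Constants in $O(\cdot)$ never depend on $n$, $P$ or the code. Put
\[
X_t=\rd{\xv_t},\qquad Y_{j,t}=\rd{\hv_{j,t}^{\mathsf T}X_t}.
\]
Three elementary facts control the effect of rounding.
\begin{enumerate}
\item[(F1)] Let $U\in\ZI^m$, let $\hat U$ be a function of $C$, and let $a=\E\log(1+|U-\hat U|^2)$. Then $H(U|C)\le ma+\log(1+a)+O(1)$. To see this, describe first $k=\lceil\log(1+|U-\hat U|^2)\rceil$, and then one of $O(2^{mk})$ lattice points.
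\item[(F2)] If $r$ is a fixed rational function of a random array $\Gamma$, then $\E\log(1+|r(\Gamma)|)=O(1+\Dv(\Gamma))$. Indeed, a nonzero real polynomial $p$ of degree $k$ in standard Gaussian variables satisfies $\Pr(|p|\le\epsilon)=O(\epsilon^{1/k})$ \cite{cw}. Hence $A=\E(1+|r|)^s$ is finite under the Gaussian law for some $s>0$. The variational formula for relative entropy then gives $s\,\E\log(1+|r(\Gamma)|)\le\Dv(\Gamma)+\log A$.
\item[(F3)] Let $|S|=M-1$ and $\lambda\ge\mu\ge0$. The set of $D\in\CC^M$ with $|D|^2\le2^\lambda$ and $|\hv_{j,t}^{\mathsf T}D|\le\sqrt2$ for all $j\in S$ can be covered by $\xi_t2^{\lambda-\mu}$ sets of diameter $2^{\mu/2-1}$. Here $\xi_t\ge1$ depends only on $G_t$, and $\E\log\xi_t=O(1)$. Indeed, this set lies within distance $\sqrt{2M}/\sigma_{\min}(G_{S,t})$ of a disc of radius $2^{\lambda/2}$ in the complex line $\ker G_{S,t}$.
\end{enumerate}
By (F1) and (F2), any $M$ of the outputs $Y_{j,t}$, together with $G_t$, determine $X_t$ up to $O(1)$ bits. Since $y_{j,t}-Y_{j,t}$ has bounded second moment,
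\[
\Ib(W_j;y_j^n|Y_j^n)\le h(y_j^n-Y_j^n)-h(e_j^n)=O(n).
\]
Fano's inequality therefore gives
\begin{equation}\label{eq:fano}
\Hb(W_j|Y_j^n)=O(n).
\end{equation}
Let $\eta=\Hb(X^n|W_{[K]})$, and define $\tau$ by $M\tau=(K-M+1)\rho+\eta$. By causality and \eqref{eq:fano}, every $S\subseteq[K]$ satisfies
\begin{equation}\label{eq:X}
\sum_tH(X_t|W_S,X^{t-1},G^{t-1})=\Hb(X^n|W_S)=M\tau+(M-1-|S|)\rho+O(n).
\end{equation}

The first lemma is the known argument behind \eqref{eq:mat}, with its slack recorded. The inequality $\delta_1\ge0$ is the discrete form of \cite[Lemma 1]{ypks}.

\begin{lemma}\label{lem:slack}
For $m\in[M-1]$, let
\[
\tau_m=\tfrac1m\Hb(Y_{[m]}^n|W_{[m]}),\qquad \delta_m=(m+1)\tau_m-\Hb(Y_{[m+1]}^n|W_{[m]}),
\]
and put $\Delta=\sum_m\delta_m/(m+1)$. Then $\delta_m\ge0$ and
\begin{align}
\tau_{M-1}&=\tau+\delta_{M-1}/M+O(n),\label{eq:top}\\
\tau_1&=(T-1)\rho+\eta/M+\Delta+O(n),\label{eq:tau1}\\
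\rho+\tau_1&\le n\log P+O(n).\label{eq:budget}
\end{align}
\end{lemma}
\begin{IEEEproof}
Condition on $(W_{[m]},Y_{[m+1]}^{t-1},G^n)$. The entropy of a subset of $Y_{[m+1],t}$ then depends only on its size, because the rows of $G_t$ are i.i.d.\ and independent of $X_t$ and of the past. By Han's inequality, $m$ of these outputs carry at least a fraction $m/(m+1)$ of the entropy of all $m+1$. Summing over $t$, and dropping $Y_{m+1}^{t-1}$ from the conditioning of $Y_{[m],t}$, gives $\delta_m\ge0$.

Equation \eqref{eq:top} follows from \eqref{eq:X}, since $M$ outputs determine the input up to $O(n)$ bits. For $m<M-1$, \eqref{eq:fano} gives $\tau_m=\tau_{m+1}+(\rho+\delta_m)/(m+1)+O(n)$. Adding these relations yields \eqref{eq:tau1}. Finally, $\rho+\tau_1=\Hb(Y_1^n)+O(n)$, and the power constraint gives \eqref{eq:budget}.
\end{IEEEproof}

Our goal is to bound $\Delta$ from below. The next lemma says how much dependence on the fading is needed to make two inputs collide.

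\begin{lemma}\label{lem:align}
Let $U$ be any random variable. For $j\in S$, let $D_{j,t}\in\CC^M$ be a function of $(U,G^{t-1})$ with $|\hv_{j,t}^{\mathsf T}D_{j,t}|\le\sqrt2$ almost surely. Then
\[
\sum_t\sum_{j\in S}\E\log(1+|D_{j,t}|^2)+\sum_t\Dv(G_{[K]\setminus S,t}\,|\,U,G^{t-1},G_{S,t})\le I(G^n;U)+O(n).
\]
\end{lemma}
\begin{IEEEproof}
We have $I(G^n;U)=\sum_t\Dv(G_t|U,G^{t-1})$. Given $(U,G^{t-1})$, the array $G_{S,t}$ lies in a set of Gaussian measure at most $\prod_{j\in S}3/(1+|D_{j,t}|^2)$. Its relative entropy is at least minus the logarithm of this measure. The chain rule completes the proof.
\end{IEEEproof}

We also need a form of Han's inequality that tolerates some dependence between a vector and the direction along which it is projected.

\begin{lemma}\label{lem:han}
Let $Z\in\ZI^q$ have finite second moment, and let $C$ be any random variable. All matrices below are $(q-1)\times q$ with polynomial entries, and the implied constants depend only on these polynomials.
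\begin{enumerate}
\item[(i)] Let $\Gamma$ be a function of $C$. Suppose that, for generic $\Gamma$, the kernels of $\Phi_1(\Gamma),\dots,\Phi_m(\Gamma)$ are linearly independent lines. Then
\[
\sum_{i=1}^mH(Z|C,\rd{\Phi_iZ})\le H(Z|C)+O(1+\Dv(\Gamma)).
\]
\item[(ii)] Let $b$ be a standard Gaussian array, possibly empty, that is a function of $C$. Suppose that, for generic $(b,g_1,\dots,g_m)$, the kernels of the $\Phi(b,g_i)$ are linearly independent lines. Then, for any random $g$,
\[
m\,H(Z|C,g,\rd{\Phi(b,g)Z})\le H(Z|C)+O(1+\Dv(g|Z,C)).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Choose a generically invertible polynomial matrix $A(\Gamma)$ whose $i$th column spans $\ker\Phi_i$ for $i\le m$, and let $\zeta=\rd{A^{-1}Z}$. Every row of $A^{-1}$ other than the $i$th vanishes on $\ker\Phi_i$. It is thus a combination of the rows of $\Phi_i$, with coefficients rational in $\Gamma$. By (F1) and (F2), both $H(\zeta_{-i}|C,\rd{\Phi_iZ})$ and $H(Z|C,\zeta)$ are $O(1+\Dv(\Gamma))$, where $\zeta_{-i}$ omits the $i$th entry. Up to this error, the left side is at most
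\[
\sum_iH(\zeta_i|\zeta_{-i},C)\le H(\zeta|C)\le H(Z|C).
\]

(ii) Put $\delta=\Dv(g|Z,C)$, and draw $g_1,\dots,g_m$ independently from the law of $g$ given $(Z,C)$. Then $\Gamma=(b,g_1,\dots,g_m)$ has $\Dv(\Gamma)\le m\delta$. Apply (i) with $\Phi_i=\Phi(b,g_i)$ and with $(C,\Gamma)$ in place of $C$. Removing $g_{-i}$ from the conditioning of the $i$th term raises it by at most $\Dv(g_{-i}|Z,C,g_i)=(m-1)\delta$.
\end{IEEEproof}

The following lemma is the core of the converse.

\begin{lemma}\label{lem:key}
There is $\gamma_M>0$, depending only on $M$, such that $\Delta\ge\gamma_M\rho-O(n\log\log P)$ whenever $K\ge M+2$.
\end{lemma}
\begin{IEEEproof}
Write $a\preceq b$, or $b\succeq a$, if $a\le b+c\Delta+O(n\log\log P)$ with $c$ depending only on $M$. Let $R=\{5,\dots,M+2\}$, which is empty if $M=2$. For $j\in[4]$ put
\[
S_j=R\cup\{j\},\qquad V_j=(W_{S_j},Y_{S_j}^n).
\]
Each group $S_j$ observes all but one dimension of $X_t$. We define a quantity $L_4$ that measures how much the four groups miss simultaneously. Decodability will bound it from below, and causality from above.

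To \emph{resample $\omega$ given $U$} means to draw a new tuple from the law of $\omega$ given $(U,G^n)$, conditionally independently of everything defined before, and to run the encoder on it with the same $G^n$. The new tuple has the same joint law with $(U,G^n)$ as $\omega$. In particular, taken alone it is independent of $G^n$.

\emph{Step 1: Uncertainty levels.}
Let $\hat\omega_j$ be resampled given $V_j$. Denote its rounded inputs by $\hat X_{j,t}$, and set
\[
\hat V_j=(V_j,\hat X_j^n),\qquad \lambda_{j,t}=\lceil\log(1+|X_t-\hat X_{j,t}|^2)\rceil .
\]
Let $\Lambda_t=(\lambda_{j,t})_{j\in[4]}$ and $\Lambda=\Lambda^n$. The power constraint and Jensen's inequality give $\sum_tH(\Lambda_t)=O(n\log\log P)$. The runs $\omega$ and $\hat\omega_j$ have the same outputs $Y_{S_j}^n$, and
\begin{equation}\label{eq:info}
I(G^n;\omega,\hat\omega_j)=I(G^n;\hat\omega_j|\omega)\le I(\hat\omega_j;\omega,G^n|W_{S_j})=I(\hat\omega_j;Y_{S_j}^n,G^n|W_{S_j})=(M-1)\tau_{M-1}.
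\end{equation}
It follows that
\begin{equation}\label{eq:levels}
\sum_t\E\lambda_{j,t}\preceq\tau\preceq\Hb(X^n|V_j)=\Hb(X^n|\hat V_j)\preceq\sum_t\E\lambda_{j,t}.
\end{equation}
The first step uses Lemma \ref{lem:align} with $S=S_j$ and the difference $X_t-\hat X_{j,t}$, followed by \eqref{eq:info} and \eqref{eq:top}. The second uses $\Hb(X^n|V_j)=\Hb(X^n|W_{S_j})-(M-1)\tau_{M-1}$, with \eqref{eq:X} and \eqref{eq:top}. The last follows by describing $\Lambda$ and applying (F3) with $\mu=0$.

Sort the entries of $\Lambda_t$ as $\lambda_t^{(1)}\ge\dots\ge\lambda_t^{(4)}$, and put $L_k=\sum_t\E\lambda_t^{(k)}$.

\emph{Step 2: A lower bound on $L_4$.}
For $i\in[4]$, let $\mu_{i,t}=\max_{j\ne i}\lambda_{j,t}$. Let $N$ consist of $\Lambda$, of $Y_R^n$, and of every $Y_{i,t}$, $i\in[4]$, rounded at level $\mu_{i,t}$. The view $\hat V_j$ contains $Y_R^n$ and $Y_j^n$. For $i\ne j$, the number $\hv_{i,t}^{\mathsf T}\hat X_{j,t}$ is within $(1+|\hv_{i,t}|)2^{\mu_{i,t}/2}$ of $Y_{i,t}$. Hence $\Hb(N|\hat V_j)\preceq0$ by (F1).

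For a value $l=(l_1,\dots,l_4)$ of $\Lambda_t$, define
\[
a_{j,t}(l)=H(X_t\,|\,X^{t-1},\hat V_j,N,G^n,\Lambda_t=l).
\]
By (F3), the gap $l_j+\E[\log\xi_t|\Lambda_t=l]-a_{j,t}(l)$ is nonnegative. By \eqref{eq:levels},
\[
\sum_t\E\,a_{j,t}(\Lambda_t)=\Hb(X^n|\hat V_j,N)\succeq\sum_t\E\lambda_{j,t}.
\]
The expected gaps, summed over $t$ and over all four $j$, are thus $\preceq0$. Consequently, for any index $J_t\in[4]$ that is a function of $\Lambda_t$,
\begin{equation}\label{eq:select}
\sum_t\E\,a_{J_t,t}(\Lambda_t)\succeq\sum_t\E\lambda_{J_t,t}.
\end{equation}
Let $J_t\ne J_t'$ be the indices of the largest and second largest levels. We use \eqref{eq:select} twice.

First, apply Lemma \ref{lem:han}(ii) with $m=M$, $Z=X_t$, $C=(W_R,X^{t-1},G^{t-1},\Lambda_t)$ and $\Phi=g=G_{S_{J_t},t}$. Here $\Dv(g|Z,C)\le I(G_t;Z,C)\le H(\Lambda_t)$. Also $H(Z|C,g,\rd{gZ})\ge\E\,a_{J_t,t}(\Lambda_t)$, since conditioning reduces entropy. Summing over $t$ and using \eqref{eq:X} with $S=R$ gives
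\begin{equation}\label{eq:L1}
L_1\preceq\tau+\rho/M .
\end{equation}

Second, apply Lemma \ref{lem:han}(i) with $Z=X_t$, $C=(X^{t-1},N,G^n)$ and the two matrices $G_{S_{J_t},t}$ and $G_{S_{J'_t},t}$. The array $\Gamma$ of the rows involved has $\Dv(\Gamma)\le\log12$. Summing over $t$ gives $L_1+L_2\preceq\Hb(X^n|N)$. On the other hand, \eqref{eq:fano} and \eqref{eq:levels} give, for each $i\in[4]$,
\[
\Hb(X^n|N)\le\Hb(Y_i^n|N)+\Hb(X^n|Y_{S_i}^n)\preceq\sum_t\E(\mu_{i,t}+\lambda_{i,t}).
\]
Add these four bounds, noting that $\sum_i\mu_{i,t}=3\lambda_t^{(1)}+\lambda_t^{(2)}$. The result is $2L_2\preceq L_3+L_4$, whence $L_3\le L_2\preceq L_4$. By \eqref{eq:levels}, $4\tau\preceq L_1+L_2+L_3+L_4\preceq L_1+3L_4$. With \eqref{eq:L1}, we obtain
\begin{equation}\label{eq:lower}
L_4\succeq\tau-\frac{\rho}{3M}.
\end{equation}

\emph{Step 3: Three coupled runs.}
For $i=2,3$, put $B_i=(W_i,Y_i^n,\Lambda)$. Let $\omega'$ be resampled given $B_2$, and then $\omega''$ given $B_3$. Primes mark the variables of these two runs. Thus $\omega'$ agrees with $\omega$ in the message and the outputs of receiver 2, and $\omega''$ agrees with $\omega$ in those of receiver 3. We claim that
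\begin{equation}\label{eq:free}
\Hb(X^n|V_4,V_1',V_1'')\succeq L_4 .
\end{equation}

Let $F_i$ consist of $\Lambda$ and of every $Y_{i,t}$ rounded at level $\lambda_t^{(4)}$. It is a function of $B_i$. By (F3) with $\mu=\lambda_t^{(4)}$ and by (F1),
\[
\Hb(F_2,F_3|\hat V_j)\preceq\sum_t\E\lambda_{j,t}-L_4 .
\]
Hence \eqref{eq:levels} implies
\begin{equation}\label{eq:F}
\Hb(X^n|V_j,F_2,F_3)\ge\Hb(X^n|\hat V_j)-\Hb(F_2,F_3|\hat V_j)\succeq L_4,\qquad j\in[4].
\end{equation}
For $i=2,3$, \eqref{eq:fano} gives $\Hb(B_i|F_i)\preceq L_4$. The pair $(B_i,V_1)$ contains $M$ output sequences, so $\Hb(B_i|V_1,F_i)\succeq\Hb(X^n|V_1,F_i)\succeq L_4$ by \eqref{eq:F}. Therefore $\Ib(B_i;V_1|F_i)\preceq0$.

Given $(B_2,G^n)$, the view $V_1'$ is independent of $(X^n,V_4,F_2,F_3)$. Hence
\[
\Ib(X^n;V_1'|V_4,F_2,F_3)\le\Ib(X^n,V_4,F_3;V_1'|F_2)\le\Ib(B_2;V_1'|F_2)=\Ib(B_2;V_1|F_2)\preceq0 .
\]
In the same way, $\Ib(X^n;V_1''|V_4,F_2,F_3,V_1')\le\Ib(B_3;V_1|F_3)\preceq0$. Subtracting both terms from \eqref{eq:F} with $j=4$ proves \eqref{eq:free}.

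\emph{Step 4: An upper bound on $L_4$.}
Let $U=(\omega,\omega',\omega'')$, $b_t=G_{\{2,3\},t}$ and $g_t=G_{R\cup\{1,4\},t}$. We first check that $g_t$ is still nearly unpredictable after the coupling. Arguing as in \eqref{eq:info} for each of the two resamplings,
\[
I(G^n;U)\le I(\omega';B_2,G^n|W_2)+I(\omega'';B_3,G^n|W_3)\le2\tau_1+2H(\Lambda).
\]
By (F1), with $Y'_{1,t}$ as an estimate of $Y_{1,t}$,
\[
\sum_t\E\log(1+|X_t'-X_t|^2)\succeq\Hb(Y_1^n|\omega')\ge\Hb(Y_1^n|B_2)\ge\tau_1-\delta_1-H(\Lambda)\succeq\tau_1 .
\]
The same holds for $X_t''-X_t$. Lemma \ref{lem:align}, with $S=\{2,3\}$ and these two differences, now gives
\begin{equation}\label{eq:generic}
\sum_t\Dv(g_t|U,G^{t-1},b_t)\preceq0 .
\end{equation}

Put $Z_t=(X_t,X_t',X_t'')$ and
\[
C_t=(W_{S_4},W'_{S_1},W''_{S_1},Z^{t-1},G^{t-1},b_t).
\]
Both are functions of $(U,G^{t-1},b_t)$. Dropping the time index, let $\Phi(b,g)$ be the $(3M-1)\times3M$ matrix of the map
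\[
(x,x',x'')\mapsto\big(G_{S_4}x,\ G_{S_1}x',\ G_{S_1}x'',\ \hv_2^{\mathsf T}(x'-x),\ \hv_3^{\mathsf T}(x''-x)\big).
\]
The first $3M-3$ entries of $\rd{\Phi Z_t}$ are contained in $(V_4,V_1',V_1'')$, and the last two are bounded. By \eqref{eq:free} and the chain rule,
\begin{equation}\label{eq:fibre}
L_4\preceq\Hb(Z^n|V_4,V_1',V_1'')\preceq\sum_tH(Z_t|C_t,g_t,\rd{\Phi Z_t}).
\end{equation}

Let $\nu_j$ span $\ker G_{S_j}$. Generically, $\ker\Phi$ is the line through
\begin{equation}\label{eq:kernel}
\Big(\nu_4,\ \frac{\hv_2^{\mathsf T}\nu_4}{\hv_2^{\mathsf T}\nu_1}\,\nu_1,\ \frac{\hv_3^{\mathsf T}\nu_4}{\hv_3^{\mathsf T}\nu_1}\,\nu_1\Big).
\end{equation}
Fix linearly independent $\hv_2,\hv_3$. Every linearly independent pair $(\nu_1,\nu_4)$ arises from some $g$. If a linear form $(\alpha,\alpha',\alpha'')$ vanishes on \eqref{eq:kernel} for generic $g$, then
\[
\alpha+\frac{\alpha'^{\mathsf T}\nu_1}{\hv_2^{\mathsf T}\nu_1}\,\hv_2+\frac{\alpha''^{\mathsf T}\nu_1}{\hv_3^{\mathsf T}\nu_1}\,\hv_3=0\quad\text{for generic }\nu_1 .
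\]
Both ratios must then be constant, so the form is a combination of the last two rows of $\Phi$. The lines \eqref{eq:kernel} therefore span a space of dimension $3M-2$, and Lemma \ref{lem:han}(ii) applies with $m=3M-2$. Together with \eqref{eq:generic} and \eqref{eq:fibre}, it yields
\begin{equation}\label{eq:amplify}
(3M-2)L_4\preceq\sum_tH(Z_t|C_t).
\end{equation}

It remains to bound the right side by entropies of a single run. Since $C_{t+1}$ contains $(C_t,Z_t)$, we have $\sum_tI(W_2,W_3;Z_t|C_t)\le2\rho$. Recall that $W_2'=W_2$, and that $Y'_{2,t}=Y_{2,t}$ is a function of $(X_t,b_t)$. The same holds for $W_3''$ and $Y''_{3,t}$. Each run alone has the original joint law with $G^n$, so
\[
H(Z_t|C_t,W_2,W_3)\le H(X_t|W_{S_4\cup\{2,3\}},X^{t-1},G^{t-1})+\sum_{i=2,3}H(X_t|Q_{i,t},\hv_{i,t},Y_{i,t}),
\]
where $Q_{i,t}=(W_{S_1\cup\{i\}},X^{t-1},G^{t-1})$. The matrix $G_t$ is independent of $(X_t,Q_{i,t})$, and $M$ identically distributed outputs determine $X_t$ up to $O(1)$ bits. Thus $H(X_t|Q_{i,t})\le M\,H(Y_{i,t}|Q_{i,t},\hv_{i,t})+O(1)$, that is,
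\[
H(X_t|Q_{i,t},\hv_{i,t},Y_{i,t})\le\big(1-\tfrac1M\big)H(X_t|Q_{i,t})+O(1).
\]
Summing over $t$ and using \eqref{eq:X},
\[
\sum_tH(Z_t|C_t)\le2\rho+(M\tau-2\rho)+2\big(1-\tfrac1M\big)(M\tau-\rho)+O(n).
\]
By \eqref{eq:amplify}, we conclude that
\begin{equation}\label{eq:upper}
L_4\preceq\tau-\frac{2(M-1)}{M(3M-2)}\,\rho .
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} gives
\[
\frac{3M-4}{3M(3M-2)}\,\rho\preceq0 .
\]
The coefficient is positive for $M\ge2$, which proves the lemma.
\end{IEEEproof}

Theorem \ref{thm:ub} now follows. By \eqref{eq:tau1}, \eqref{eq:budget}, Lemma \ref{lem:key} and $\eta\ge0$,
\[
(T+\gamma_M)\rho\le n\log P+O(n\log\log P).
\]
Substitute $\rho=nR_\Sigma/K$ and let $P\to\infty$.

\subsection{Achievability: $K=M+1$}

\begin{theorem}[one extra user]\label{thm:ach}
For $K=M+1$,
\[
d_\Sigma=\frac KT=\frac{M+1}{1+\frac12+\dots+\frac1M+\frac1M}.
\]
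\end{theorem}
\begin{IEEEproof}
The converse is \eqref{eq:mat}. We give a linear scheme that delivers $d$ symbols to each user in $Td$ slots. It is first described without noise. The transmitter keeps track of two kinds of pending data.
\begin{itemize}
\item A \emph{zero-sum tuple} on $S\subseteq[K]$ is a family $(v_j)_{j\in S}$ with $\sum_jv_j=0$. User $j$ wants $v_j$.
\item A \emph{$\theta$-symbol} on $S$ is a number $s$ together with a decomposition $s=\sum_{j\in A}a_{A,j}$ for each $A\subseteq S$ of size $\theta$. User $j$ wants the shares $a_{A,j}$ for all $A\ni j$.
\end{itemize}
Each operation below replaces the numbers wanted by a user with equally many new ones. The user can recover the old numbers from the new ones and its own outputs. We take $d$ divisible enough that all counts are integers and all sets of a given size are treated alike.

\emph{Opening.} In each of $d/M$ slots, send $\sum_j\mathbf w_j$, where $\mathbf w_j\in\CC^M$ holds new symbols of user $j$. For each $i\in[M]$, the numbers
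\[
v_j=\hv_i^{\mathsf T}\mathbf w_j-y_i\mathbb 1\{j=i\},\qquad j\in[K],
\]
form a zero-sum tuple on $[K]$. From its $M$ entries, user $j$ recovers $\mathbf w_j$ almost surely.

Stages $\theta=K-1,\dots,1$ follow. Stage $\theta$ turns zero-sum tuples on sets of size $\theta+1$ into zero-sum tuples on sets of size $\theta$. It starts with packing, and then alternates sending and merging for $r=1,\dots,K-\theta$.

\emph{Packing.} Stack $\theta$ tuples on a set $S$ of size $\theta+1$ into vectors $\mathbf v_j\in\CC^\theta$. Fix affinely independent points $\mathbf p_j\in\CC^\theta$, $j\in S$, and let $s=\sum_j\mathbf p_j^{\mathsf T}\mathbf v_j$. Since $\sum_j\mathbf v_j=0$, this is a $\theta$-symbol on $S$, with shares
\[
a_{S\setminus\{i\},j}=(\mathbf p_j-\mathbf p_i)^{\mathsf T}\mathbf v_j .
\]
The $\theta$ shares of user $j$ determine $\mathbf v_j$.

\emph{Sending.} Let $|S|=\theta+r$. In one slot, send $K-r$ of the $\theta$-symbols on $S$, one per antenna. This is possible because $K-r\le M$. Restrict each $\hv_i$ to these antennas, and let $\mathbf a_{A,j}\in\CC^{K-r}$ collect the shares. For every $A\subseteq S$ of size $\theta$ and every receiver $i$,
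\[
y_i=\sum_{j\in A}\hv_i^{\mathsf T}\mathbf a_{A,j}.
\]
For $i\in A$, this gives the zero-sum tuple $(\hv_i^{\mathsf T}\mathbf a_{A,j}-y_i\mathbb 1\{j=i\})_{j\in A}$, which is passed to the next stage. For $i\notin S$, it makes $y_i$ a $\theta$-symbol on $S$ that receiver $i$ has overheard. Once both kinds are delivered, user $j\in A$ knows $\hv_i^{\mathsf T}\mathbf a_{A,j}$ for $\theta+(K-\theta-r)=K-r$ values of $i$. It thus recovers $\mathbf a_{A,j}$ almost surely.

\emph{Merging.} Let $|S'|=\theta+r+1$. For each $i\in S'$, take one $\theta$-symbol $s_i$ on $S'\setminus\{i\}$ overheard by receiver $i$, with shares $a^i_{A,j}$. For the sets $A\ni i$, define $a^i_{A,j}=s_i\mathbb 1\{j=i\}$. Fix an $(r+1)\times|S'|$ matrix $(c_{li})$ whose maximal minors are all nonzero. The $r+1$ numbers $\sum_ic_{li}s_i$ are $\theta$-symbols on $S'$, with shares
\[
\sum_ic_{li}a^i_{A,j}=c_{lj}s_j+\sum_{i\in S'\setminus A}c_{li}a^i_{A,j}.
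\]
User $j$ knows $s_j$, so it can solve for the $r+1$ unknowns $a^i_{A,j}$, $i\in S'\setminus A$. The new symbols are sent in round $r+1$. In round $r=K-\theta$ we have $S=[K]$, and nothing is left to merge.

After stage 1, only zero-sum tuples on single users remain, and these are zero. Every user therefore decodes by undoing the operations in reverse order.

We now count the slots. Each user wants $d$ numbers at all times, so stage $\theta$ starts with $Kd/(\theta+1)$ tuples. The number $n_{\theta,r}$ of slots in its round $r$ satisfies
\[
n_{\theta,1}=\frac{Kd}{\theta(\theta+1)(K-1)},\qquad
n_{\theta,r+1}=n_{\theta,r}\,\frac{(K-\theta-r)(r+1)}{(\theta+r+1)(K-r-1)} .
\]
Hence
\[
n_{\theta,r}=d\binom K{\theta+r}\frac{(\theta-1)!\,(K-\theta-1)!\;r!\,(K-r-1)!}{((K-1)!)^2}.
\]
Fix $r$. Put $u_\theta=(\theta+r)(K-\theta)n_{\theta,r}$ for $\theta\le K-r$, and $u_{K-r+1}=0$. The closed form gives $u_1=Kd$ and $u_{\theta+1}=\theta(K-\theta-r)n_{\theta,r}$. Thus $u_\theta-u_{\theta+1}=rKn_{\theta,r}$, and $\sum_\theta n_{\theta,r}=d/r$. Including the opening, the scheme lasts
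\[
\frac dM+\sum_{r=1}^{M}\frac dr=Td
\]
slots.

Finally, restore the noise. Every input is a linear form in the symbols, with coefficients polynomial in past channels. The power constraint is therefore met by symbols of variance $cP$, for a constant $c>0$. Each decoder returns its $d$ symbols plus noise multiplied by rational functions of the channels. By (F2), an outer code across repetitions of the scheme conveys $d\log P-O(1)$ bits per user and per repetition.
\end{IEEEproof}

\begin{remark}
For $(M,K)=(3,4)$ and $d=18$, the opening takes $6$ slots. The three stages take $2$, $4+1$ and $12+8+6$ slots. This delivers $72$ symbols in $39$ slots, so $d_\Sigma=24/13$.
\end{remark}

\begin{remark}
Theorem \ref{thm:ach} also gives the whole DoF region for $K=M+1$. The outer bound of \cite{mat} requires $\sum_id_{\pi(i)}/\min(i,M)\le1$ for every permutation $\pi$. Suppose that $d_1\ge\dots\ge d_K\ge d_{K+1}=0$. For each $k$, deliver $d_k-d_{k+1}$ to each user in $[k]$, using \cite{mat} if $k\le M$ and Theorem \ref{thm:ach} if $k=K$. The total time is exactly $\sum_id_i/\min(i,M)$, so the outer bound is achieved.
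\end{remark}

\section{Broadcast Channel with Confidential Messages}

We now impose \eqref{eq:sec}, and show that the threshold is unchanged. Table \ref{tab} lists some of the resulting values.

\begin{table}[ht]
\caption{Sum DoF and sum SDoF with delayed CSIT.}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$(M,K)$ & $(2,2)$ & $(2,3)$ & $(2,4)$ & $(3,4)$ & $(3,5)$ & $(4,5)$\\ \hline\hline
MISO-BC & $4/3$ \cite{mat} & $3/2$ \cite{mat} & $<8/5$ & $24/13$ & $<2$ & $15/7$\\ \hline
MISO-BCC & $1$ \cite{ypks} & $1$ & $<1$ & $16/11$ & $<20/13$ & $9/5$\\ \hline
\end{tabular}
\end{table}

\subsection{Outer Bound on the SDoF}

\begin{theorem}[outer bound]\label{thm:sub}
Let $2\le M<K$. Put $\gamma=0$ if $K=M+1$, and $\gamma=\gamma_M$ if $K\ge M+2$. Then
\[
d_\Sigma^{\rm s}\le\frac{K(M-1)}{M(T+\gamma)-1}.
\]
\end{theorem}
\begin{IEEEproof}
By (F1), $\Hb(Y_1^n|y_1^n)=O(n)$. The constraint \eqref{eq:sec} therefore gives
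\[
\tau_1\le\Hb(Y_1^n|W_{[K]})+n\,o(\log P)\le\eta+n\,o(\log P).
\]
Insert this in \eqref{eq:tau1}, and bound $\Delta$ by Lemma \ref{lem:slack} or Lemma \ref{lem:key}. We get
\[
\big(1-\tfrac1M\big)\tau_1\ge(T+\gamma-1)\rho-n\,o(\log P).
\]
The claim follows from \eqref{eq:budget}.
\end{IEEEproof}

\subsection{Achieving the Bound for $K=M+1$}

\begin{theorem}[one extra user, with secrecy]\label{thm:sach}
For $K=M+1$,
\[
d_\Sigma^{\rm s}=\frac{K(M-1)}{MT-1}=\frac{M^2-1}{M\sum_{i=1}^M1/i}.
\]
\end{theorem}
\begin{IEEEproof}
We draw keys from artificial noise \cite{gn}, as in \cite{ypks,yk}. Concatenate the scheme of Theorem \ref{thm:ach} over all relabelings of the users. Let $d$ now be the total number of symbols per user, chosen so that $k=(T-1)d/(M-1)$ is an integer.

Begin with $k$ slots of independent Gaussian noise vectors, denoted together by $\mathbf u$. Let $\mathbf k_j\in\CC^k$ be the noiseless outputs of receiver $j$ in these slots. Then run the scheme on $\mathbf w_j+E_j\mathbf k_j$, where $\mathbf w_j\in\CC^d$ is the data of user $j$ and $E_j$ is a fixed $d\times k$ matrix. User $j$ removes $E_j\mathbf k_j$ up to noise that does not grow with $P$. The total length is $Td+k=d(MT-1)/(M-1)$, as required.

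It remains to choose the $E_j$ so that \eqref{eq:sec} holds. The noiseless observation of receiver $i$ has the form
\[
\Big(\mathbf k_i,\ \sum_j\Psi_j(\mathbf w_j+E_j\mathbf k_j)\Big).
\]
Let $\Psi=[\Psi_j]_{j\ne i}$. This receiver forms $d$ independent combinations of its $Td$ outputs that cancel all interference. Hence $\operatorname{rank}\Psi\le(T-1)d=(M-1)k$.

Choose a set of columns of $\Psi$ that is a basis for generic channels. Because every relabeling occurs once, we can take equally many columns from each $\Psi_j$, and hence at most $k$. List these columns user by user, and assign them cyclically to the $k$ noise slots. Each slot then serves at most $M-1$ columns, all of different users. The corresponding key entries, together with $\mathbf k_i$, are almost surely independent linear forms in $\mathbf u$.

Let $E_j$ route each of these entries to its column and be zero elsewhere. The observation then has rank $k+\operatorname{rank}\Psi$ as a function of $\mathbf u$ alone. This equals its rank as a function of $\mathbf u$ and $(\mathbf w_j)_{j\ne i}$ together. The equality expresses that some minor is a nonzero polynomial in the $E_j$ and the channels. A generic choice of the $E_j$ thus ensures it for every $i$ and almost all channels.

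For any outer code with symbol power $O(P)$, the Gaussian maximum-entropy bound limits the leakage per repetition to
\[
\E\log\det(I+c_1PA_1A_1^{\mathsf H})-\E\log\det(I+c_2PA_2A_2^{\mathsf H}).
\]
Here $c_1,c_2>0$ are constants, and $A_1$ and $A_2$ are the observation maps acting on $(\mathbf u,(\mathbf w_j)_{j\ne i})$ and on $\mathbf u$, respectively. Their ranks agree almost surely, so the difference is $o(\log P)$ by dominated convergence.
\end{IEEEproof}

\begin{remark}
With two antennas, the bound of Theorem \ref{thm:sub} equals $K/(K+2\gamma)$. The sum SDoF of $1$ found in \cite{ypks} for two users thus persists for three users, and is lost for every $K\ge4$.
\end{remark}

\section{Conclusions}

For $M\ge2$ antennas and delayed CSIT, the Maddah-Ali--Tse bound is the sum DoF of the MISO broadcast channel precisely when $K\le M+1$. One extra user can be served at the bound by exchanging zero-sum relations among ever smaller groups. With two or more extra users, no code can make all the underlying entropy inequalities tight. Confidential messages lead to the same threshold. We have not optimized $\gamma_M$, and the exact DoF for $K\ge M+2$, starting with $(M,K)=(2,4)$, remains open.

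\end{document}
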